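\documentclass[10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\cx}{\preceq}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A comparison theorem for log-concave vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if the Laplace transform of a random vector $X$ in $\R^n$ is
bounded by that of an arbitrary symmetric log-concave vector $Y$, then $X$
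is dominated by $cY$ in the convex ordering with $c=O((\log\log n)^2)$. The
constant is dimension-free when the Cram\'er transform of $Y$ is doubling,
and can be taken to be $\sqrt3$ when $Y$ is Gaussian. This extends and
sharpens the subgaussian comparison theorem of Talagrand, Liu, and van
Handel.
\end{abstract}

\subjclass[2020]{60E15; 60G15; 52A23}

\maketitle
\raggedbottom

\section{Introduction}

For a random vector $Y$ in $\R^n$, write
$$
	\Lambda_Y(v)=\log\E[e^{\ip vY}],\qquad
	\Lambda_Y^*(x)=\sup_v\{\ip vx-\Lambda_Y(v)\}.
$$
We call a random vector $X$ \emph{sub-$Y$} if $\Lambda_X\le\Lambda_Y$. This
condition involves only one-dimensional projections. Van Handel \cite{vH25}
showed that when $Y$ is Gaussian, it nonetheless controls every convex
function of $X$. Our main result extends this principle to all symmetric
log-concave vectors, at the price of a doubly logarithmic factor, and gives
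a small explicit constant in the Gaussian case. Throughout, $C$ denotes a
universal constant that may change from line to line, and
$\ell_n=\log\log(n+15)$.

\begin{thm}
\label{thm:main}
Let $Y$ be a symmetric log-concave vector in $\R^n$, and let $X$ be
sub-$Y$. Then
$$
	\E[f(X)]\le\E[f(cY)]
$$
for all convex $f:\R^n\to\R$, where $c$ may be chosen as follows.
\begin{enumerate}[\rm(a)]
\item In general, $c=C\ell_n^2$.
\item If $\Lambda_Y^*(2x)\le\beta\Lambda_Y^*(x)$ for all $x$, then $c$
depends only on $\beta$.
\item If $Y$ is Gaussian, then $c=\sqrt3$.
\end{enumerate}
\end{thm}

We abbreviate the conclusion as $X\cx cY$. By Strassen's theorem
\cite{Str65}, it is equivalent to the existence of a coupling with
$X=c\,\E[Y|X]$.

The hypothesis can also be phrased in terms of moments or tails. If $X$ is
centered and $\E\ip vX^{2k}\le\E\ip vY^{2k}$ for all $v$ and
$k\in\mathbb N$, then symmetrizing and expanding the exponential shows that
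$X/2$ is sub-$Y$. In particular, if $X$ is $1$-subgaussian in the tail sense
of \cite{vH25}, then $X/4$ is sub-$G$ for $G\sim N(0,I_n)$. Thus each of (b)
and (c) contains \cite[Theorem 1.1]{vH25}.

No independence or unconditionality is assumed. For example, (b) applies
whenever $\Lambda_Y$ is comparable to a quadratic form. We do not know
whether the factor $\ell_n^2$ in (a) can be removed. Nor do we claim that
$\sqrt3\approx1.73$ is optimal, but it cannot be replaced by any number
below $\sqrt{\pi/2}\approx1.25$, which is the sharp constant for $n=1$
\cite{YZ26}.

\subsection{A dimension-free comparison}

Parts (a) and (b) come from an inequality in which the dimension does not
appear. Denote by $\bar Y_m$ the average of $m$ independent copies of $Y$.
For an integer $\alpha\ge5$, define
$$
	Y^{(\alpha)}=Y+2\bar Y_\alpha+4\bar Y_{\alpha^2}+
	8\bar Y_{\alpha^3}+\cdots,
$$
where the terms are independent. The series converges in $L^2$.

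\begin{thm}
\label{thm:free}
If $Y$ is symmetric and log-concave and $X$ is sub-$Y$, then
$$
	X\cx C(\log\alpha)^2\,Y^{(\alpha)}
	\qquad\text{for every integer }\alpha\ge5.
$$
\end{thm}

The dimension enters only when we ask how large $\alpha$ must be for the
first term of $Y^{(\alpha)}$ to dominate the others. This leads to a
comparison of tail probabilities, from which Theorem \ref{thm:main}(a),(b)
will follow by integration.

\begin{thm}
\label{thm:tail}
In the setting of Theorem \ref{thm:main}, every seminorm satisfies
$$
	\PP[\|X\|>ct]\le3\,\PP[\|Y\|>t]\qquad\text{for all }t>0,
$$
where $c=C\ell_n^2$ in general, and $c$ depends only on $\beta$ in case
{\rm(b)}.
\end{thm}

\subsection{Fernique's functional}

As in \cite{Liu25,vH25}, we approach the convex ordering through a quantity
introduced by Fernique \cite{Fer81}.

\begin{defn}
Let $S$ be a random variable with finitely many values, let $Z=z(S)\in\R^n$,
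and let $W$ be an integrable random vector. We set
$$
	\F(W,Z)=\max\E\ip ZW,
$$
where the maximum is over all couplings of $S$ and $W$.
\end{defn}

\begin{lem}
\label{lem:reduce}
Let $Y$ be symmetric and log-concave. Suppose that $\E\ip ZX\le c\F(W,Z)$
whenever $X$ is sub-$Y$ and finitely valued and $Z$ is a function of $X$.
Then $X\cx cW$ for every sub-$Y$ vector $X$.
\end{lem}

\begin{proof}
If $X$ is finitely valued, let $Z$ be a subgradient of $f$ at $X$, and
integrate $f(cW)\ge f(X)+\ip Z{cW-X}$ under the optimal coupling. A general
$X$ is the a.s.\ and $L^1$ limit of its conditional expectations on
increasing finite $\sigma$-fields. These are sub-$Y$ by Jensen's inequality.
As $f$ has an affine minorant, Fatou's lemma applies.
\end{proof}

Since $\Lambda_Y$ is finite near the origin, a sub-$Y$ vector is centered
and satisfies $\mathrm{Cov}(X)\le\mathrm{Cov}(Y)$. In particular, it lies in
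the span of the support of $Y$. We therefore assume from now on that $Y$ has
a density.

\subsection{Organization of this paper}

Section \ref{sec:history} discusses earlier work and the ideas that we take
from it. Sections \ref{sec:exchange} and \ref{sec:shift} develop the two
main tools, which are combined in section \ref{sec:chain} to prove Theorem
\ref{thm:free}. Theorems \ref{thm:tail} and \ref{thm:main}(a),(b) are proved
in section \ref{sec:tail}. Section \ref{sec:gauss} proves Theorem
\ref{thm:main}(c), and can be read directly after this introduction.

\section{On earlier work}
\label{sec:history}

For Gaussian $Y$, the comparison of expected norms is a consequence of
Talagrand's majorizing measure theorem \cite{Tal87}. J.~Liu \cite{Liu25}
proved the corresponding inequality for Fernique's functional, from which
van Handel \cite{vH25} deduced the convex ordering. Song and Talagrand
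\cite{ST26} then showed that the convex ordering also follows from the
comparison of norms by taking tensor powers. In \cite{vH25,ST26} the
constant is unspecified. Sharp constants were found in dimension one by
Davis and Power \cite{DP26} under a tail hypothesis, and by Y.~Zhang
\cite{YZ26} under ours.

Beyond the Gaussian case, the question whether weak domination implies
strong domination was studied by Lata{\l}a \cite{Lat09}. It is well
understood when $Y$ has \emph{independent} coordinates. Following
\cite{Tal94,LT15}, Hu, Wang, and Wu \cite{HWW26a,HWW26b} characterized the
expected suprema of canonical processes with independent symmetric
coordinates and log-concave tails; see also \cite{BMM26a}. Together with the
argument of \cite{ST26}, their convex hull theorem
\cite[Corollary 1.3]{HWW26b} yields a universal constant in Theorem
\ref{thm:main} for product measures. Parts (a) and (b) are thus of interest
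for dependent coordinates. In that setting, Sudakov minoration was recently
obtained for unconditional vectors \cite{BMM26b}, moment comparisons with
dimension-dependent constants appear in \cite{HL26}, and H.~Zhang
\cite{HZ26} proved Lata{\l}a's conjecture on weak and strong moments. The
last result bounds the moments of $\|Y\|$ itself, and does not concern a
second vector $X$.

Our argument owes two ideas to these developments. The first is to measure
scales by mutual information rather than by covering numbers, as in
\cite{Liu25,Zad26}. The second is to combine displacement convexity with
resampling. This device appears in \cite[Proposition 2.2]{HZ26}, where the
resampling step is credited to \cite[Lemma 3.2]{HWW26a}. Proposition
\ref{prop:exchange} below is a conditional form of it, and Lemma
\ref{lem:incr}(i) is a weaker form of an inequality of \cite{HZ26}. What we
add is the regularization $Y^{(\alpha)}$, the approximate translations of
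section \ref{sec:shift}, the chaining scheme that uses them, and the
separate argument of section \ref{sec:gauss}.

For the bounds involving $\ell_n$, and only there, we use the following
deep result.

\begin{thm}[Eldan--Lehec; Bizeul--Klartag; Bizeul]
\label{thm:gauge}
Let $Y$ be a centered log-concave vector in $\R^n$ with identity covariance,
and $G\sim N(0,I_n)$. For every norm,
$$
	\frac{\E\|G\|}{C\sqrt{\log(n+1)}}\le\E\|Y\|\le
	C\sqrt{\log(n+1)}\,\E\|G\|.
$$
\end{thm}

This form is taken from \cite[Theorem 1.2]{Biz26}. The original upper bound
\cite{EL14} and lower bound \cite{BK25} involve an additional parameter that
is at most polylogarithmic in $n$. Any fixed power of $\log n$ would suffice
for our purposes.

\section{The exchange principle}
\label{sec:exchange}

In sections \ref{sec:exchange}--\ref{sec:chain}, we fix an integer
$\alpha\ge5$ and a symmetric log-concave vector $W$ that has a density and
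satisfies
\begin{equation}
\label{eq:reg}
	2\bar W_\alpha\cx W.
\end{equation}
We write $\mu$ for the law of $W$ and $\Lambda=\Lambda_W$.

The relevant example is $W=Y^{(\alpha)}$. It is log-concave, as
log-concavity is preserved by convolutions and weak limits \cite{Bor74}.
Moreover, $W$ has the law of the independent sum $Y+2\bar W_\alpha$.
Jensen's inequality thus yields \eqref{eq:reg}, as well as $Y\cx W$ and
$\Lambda_Y\le\Lambda_W$.

\subsection{Statement of the principle}

We denote mutual information by $I$. For a random vector $B$, let $D(B)$ be
the relative entropy of its law with respect to $\mu$, and let $D(B|U)$ be
the expected relative entropy of its conditional law given $U$. The chain
rule and the Gibbs variational principle give
\begin{equation}
\label{eq:gibbs}
	D(B|U)=D(B)+I(U;B),\qquad
	\E\Lambda^*(\E[B|U])\le D(B|U).
\end{equation}
A variable is \emph{generated from $U$} if it is drawn from a kernel
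depending on $U$, conditionally independently of all variables constructed
so far. To \emph{resample $B$ given $U$} is to generate a variable from $U$
using the conditional law of $B$.

We will frequently use that the relation $A\cx aW$ is preserved by mixtures,
conditional expectations, and a change of sign of $A$. By convexity, we also
have
\begin{equation}
\label{eq:sum}
	A\cx aW,\quad B\cx bW\quad\Longrightarrow\quad A+B\cx(a+b)W
\end{equation}
for $a,b>0$, whatever the joint law of $A$ and $B$.

Log-concavity is used mainly through McCann's displacement convexity of
entropy \cite{McC97}, \cite[Theorem 9.4.10]{AGS08}: square-integrable
vectors $B_1,\ldots,B_m$ of finite entropy can be coupled, for given weights
$\lambda_i\ge0$ with sum one, so that
\begin{equation}
\label{eq:mccann}
	\textstyle D(\sum_i\lambda_iB_i)\le\sum_i\lambda_iD(B_i).
\end{equation}
For $m=2$ one takes the optimal coupling for the quadratic cost, which
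depends measurably on the two laws \cite[Corollary 5.22]{Vil09}. The general
case follows by induction and gluing.

Below, $S$ is finitely valued and $V$ takes values in some Euclidean space.

\begin{prop}[Exchange principle]
\label{prop:exchange}
Let joint laws of $(S,V,B_0)$ and $(S,V,B_1)$ be given, with $B_0,B_1$
square-integrable and
$$
	h=\tfrac12\{D(B_0|S,V)+D(B_1|S,V)\}<\infty.
$$
They can be realized on one space, together with vectors $B_0',B_1'$, so
that
$$
	B_0'+B_1'=B_0+B_1,\qquad (V,B_i')\sim(V,B_i),\qquad
	I(S;B_i'|V)\le h\quad(i=0,1).
$$
\end{prop}

\begin{proof}
Conditionally on $(S,V)$, couple $B_0,B_1$ as in \eqref{eq:mccann} with
equal weights, and let $O=\frac12(B_0+B_1)$. Then
$I(S;O|V)\le D(O|S,V)\le h$. Obtain $(B_0',B_1')$ by resampling $(B_0,B_1)$
given $(O,V)$. The first two claims hold as
$(V,O,B_0',B_1')\sim(V,O,B_0,B_1)$, and the third follows by data
processing.
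\end{proof}

\subsection{Two lemmas on Fernique's functional}

Fix $Z=z(S)$. For $a\in[0,\infty]$ and a square-integrable law $\nu$, define
\begin{align*}
	F_\nu(a)&=\max\{\E\ip ZB: B\sim\nu,\ I(S;B)\le a\},\\
	F(a|V)&=\max\{\E\ip ZB: B\sim\mu\text{ independent of }V,\
	I(S;B|V)\le a\}.
\end{align*}
We write $F=F_\mu$, so that $F(\infty)=\F(W,Z)$. In the second definition
$I(S;B|V)=I(S,V;B)$. Hence both maxima are attained, by weak compactness of
the set of couplings and lower semicontinuity of entropy. The same identity
shows that $0\le F(a|V')\le F(a|V)$ when $V$ is a function of $V'$. These
functions are nondecreasing in $a$, and are constant once $a$ exceeds the
Shannon entropy of $S$.

\begin{lem}
\label{lem:incr}
The following hold.
\begin{enumerate}[\rm(i)]
\item If $D(\nu)\le k$ with $k>0$, then
$F_\nu(\infty)\le F_\nu(3k)+4F(\infty)$.
\item If $0<b<a<\infty$, then $F(a|V)-F(b|V)\le3\{F(a)-F(b/3)\}$.
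\end{enumerate}
\end{lem}

\begin{proof}
(i) For $t\ge4k$, apply Proposition \ref{prop:exchange} with constant $V$ to
maximizers $B_0,B_1$ for $F_\nu(t)$ and $F(t/4)$. Here
$h\le\frac12(t+k+t/4)\le3t/4$. As the sum of the two vectors is preserved,
$$
	F_\nu(t)+F(t/4)\le F_\nu(3t/4)+F(3t/4).
$$
Let $t_i=4k(4/3)^i$. Since $t_{i-5}\le t_i/4$, we obtain
$F_\nu(t_i)-F_\nu(t_{i-1})\le F(t_{i-1})-F(t_{i-5})$ for $i\ge0$. Now sum
over $i$.

(ii) Let $B_0$ be a maximizer for $F(t|V)$, and let $B_1$ be a maximizer for
$F(t/3)$ that is generated from $S$. Then $h\le2t/3$, so $B_0'$ is
admissible for $F(2t/3|V)$. Moreover, $I(V;B_1')=I(V;B_1)\le t/3$, so that
$I(S;B_1')\le I(V;B_1')+I(S;B_1'|V)\le t$. Therefore
$$
	F(t|V)-F(2t/3|V)\le F(t)-F(t/3).
$$
Sum over those $t=(2/3)^ia$, $i\ge0$, that exceed $b$. The intervals
$[t/3,t]$ lie in $[b/3,a]$, and are disjoint within each residue class of
$i$ modulo $3$.
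\end{proof}

Part (ii) controls the increments of $F(\cdot|V)$. The next lemma uses
\eqref{eq:reg} to make its value at a smaller argument contract.

\begin{lem}
\label{lem:contract}
Given $V$ and $a>0$, there exists $V'$, of which $V$ is a function, such
that $I(S;V'|V)\le a$ and $F(a/\alpha|V')\le\frac12F(a|V)$.
\end{lem}

\begin{proof}
Let $V^0=V$. For $l=1,\ldots,\alpha$, let $B_l$ be a maximizer for
$F(a/\alpha|V^{l-1})$ and put $V^l=(V^{l-1},B_l)$. Set $V'=V^\alpha$. Then
$B_1,\ldots,B_\alpha$ are i.i.d.\ with law $\mu$ and independent of $V$, and
$I(S;V'|V)\le a$ by the chain rule.

By \eqref{eq:reg} and Strassen's theorem, we can generate $B\sim\mu$ from
$M=\frac2\alpha\sum_lB_l$ so that $\E[B|M]=M$. This $B$ is admissible for
$F(a|V)$. Consequently,
\[
	F(a|V)\ge\E\ip ZM=\frac2\alpha\sum_{l=1}^\alpha
	F(a/\alpha|V^{l-1})\ge2F(a/\alpha|V').\qedhere
\]
\end{proof}

\section{Approximate translations}
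\label{sec:shift}

\subsection{Statement of the result}

Translating a Gaussian measure by $x$ costs exactly $\Lambda^*(x)$ in
entropy. In general, an exponential tilt moves the mean to $x$ at this cost,
but the tilted measure may fluctuate much more than $\mu$. The following
result controls the cost and the fluctuations together.

\begin{prop}
\label{prop:shift}
For every $x\in\R^n$, there is a random vector $A_x$ with
$$
	D(A_x)\le6\Lambda^*(x),\qquad A_x-x\cx C(\log\alpha)W.
$$
\end{prop}

Let us say that $\mathrm P(\kappa,L)$ holds if for every $x$ there exists
$A_x$ with $D(A_x)\le\kappa\Lambda^*(x)$ and $A_x-x\cx LW$. We first
establish this property with constants that depend on $\mu$, and then show
that it improves itself. We write $|\cdot|$ for the Euclidean norm.

\subsection{A qualitative bound}

\begin{lem}
\label{lem:apriori}
The following hold.
\begin{enumerate}[\rm(i)]
\item $\Lambda^*$ is finite, positive away from $0$, and
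$\Lambda^*(2x)\le\alpha\Lambda^*(x)$.
\item $\Lambda^*(x)=\inf\{D(B):B\text{ bounded},\ \E B=x\}$.
\item There is $\delta>0$ such that $N\cx W$ whenever $\E N=0$ and
$|N|\le\delta$ a.s.
\item $\mathrm P(\kappa,2)$ holds for some finite $\kappa$ depending on
$\mu$ and $\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
In this proof, $K$ denotes constants that may depend on $\mu$ and $\alpha$.
By \eqref{eq:reg}, the convex support of $\mu$ contains its own dilate by
$2$, so it equals $\R^n$. Thus $\mu$ has density $e^{-\varphi}$ with
$\varphi$ finite and convex. The infimum in (ii) is then a finite convex
function of $x$. Its Legendre transform is $\Lambda$, by the Gibbs principle
and monotone convergence. This proves (ii) and the finiteness of
$\Lambda^*$.

Next, \eqref{eq:reg} gives $\alpha\Lambda(2v/\alpha)\le\Lambda(v)$, whose
dual form is $\Lambda^*(2x)\le\alpha\Lambda^*(x)$. Since
$\Lambda(v)\le K|v|^2$ near $0$, we also have
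$\Lambda^*(x)\ge\min(|x|,|x|^2)/K$. This proves (i).

Let $g(y)=\Sigma^{-1}y1_{|y|\le1}$ with $\Sigma=\E[WW^\top1_{|W|\le1}]$, and
let $\delta=1/\sup|g|$. For $|x|\le\delta$, let $A_x$ have density
$1+\ip xg$ with respect to $\mu$. Then $\E A_x=x$. If $N$ is as in (iii),
the vector $A_N$ generated from $N$ has law $\mu$ and $\E[A_N|N]=N$. This
proves (iii).

For (iv) with $|x|\le\delta$, note that
$D(A_x)\le\E\ip x{g(W)}^2\le K\Lambda^*(x)$. The laws of $A_x$ and $-A_x$
average to $\mu$. If $A_x'$ is an independent copy and $f$ is convex, then
$$
	\E f(A_x-x)\le\E f(A_x-A_x')\le
	\tfrac12\E f(2A_x)+\tfrac12\E f(-2A_x)=\E f(2W).
$$
For $|x|>\delta$, take $A_x=x+W/2$ instead. Dualizing the inequality
$$
	\textstyle
	\Lambda(v)\le\sup_y\{\ip vy-\frac12\varphi(y)\}+
	\log\int e^{-\varphi/2}
$$
yields $\varphi/2\le\Lambda^*+K$. By convexity of $\varphi$, we conclude
that
\[
	D(A_x)\le\E\varphi(x+W/2)+K\le\tfrac12\varphi(2x)+K\le
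	\alpha\Lambda^*(x)+K\le K\Lambda^*(x).\qedhere
\]
\end{proof}

\subsection{Self-improvement}

\begin{proof}[Proof of Proposition \ref{prop:shift}]
We claim that for $\kappa\ge6$,
\begin{equation}
\label{eq:improve}
	\mathrm P(\kappa,L)\quad\Longrightarrow\quad
	\mathrm P\big(6,\ \tfrac12L+5+2\lceil\log_2(4\kappa\alpha^2)\rceil\big).
\end{equation}
Starting from Lemma \ref{lem:apriori}(iv), one application makes $\kappa=6$,
and finitely many more make $L\le C\log\alpha$. It thus suffices to prove
\eqref{eq:improve}.

For $x=0$ we may take $A_0=W$. Fix $x\ne0$ and let $k=2\Lambda^*(x)$. By
Lemma \ref{lem:apriori}(ii), there is a bounded vector $B\sim\nu$ with mean
$x$ and $D(\nu)\le k$. Partition its range into finitely many cells of
diameter at most $\delta$, and let $S$ be the cell that contains $B$. Then
$B-\E[B|S]\cx W$ by Lemma \ref{lem:apriori}(iii).

\smallskip
\emph{Step 1: decomposition.}
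Let $\mathcal M$ be the set of functions $s\mapsto\E[B'|S=s]$ with
$B'\sim\nu$ and $I(S;B')\le3k$. Let $\mathcal W$ be the set of such
functions with $B'\sim\mu$ and no information constraint. Both are compact
convex subsets of a finite-dimensional space. For the pairing
$\E\ip{z(S)}{\cdot\,}$, their support functions at $z$ are $F_\nu(3k)$ and
$F(\infty)$. Lemma \ref{lem:incr}(i) holds for every $z$, so the separation
theorem gives
$$
	\E[B|S]=m(S)+4w(S)\quad\text{for some }m\in\mathcal M,\
	w\in\mathcal W.
$$
As $w(S)\cx W$, it follows from \eqref{eq:sum} and \eqref{eq:gibbs} that
$$
	B-m(S)\cx5W,\qquad\E m(S)=x,\qquad\E\Lambda^*(m(S))\le4k.
$$

\emph{Step 2: using the hypothesis at a finer scale.}
Using $\mathrm P(\kappa,L)$, generate $O=\frac14A_{4m(S)}$ from $S$. Then
$O-m(S)\cx\frac L4W$, and by Lemma \ref{lem:apriori}(i)
$$
	I(S;O)\le D(4O|S)\le\kappa\E\Lambda^*(4m(S))\le4\kappa\alpha^2k.
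$$
Obtain $B^0$ by resampling $B$ given $O$. Then $B^0-O$ has the law of $B-O$,
so that $B^0-O\cx(5+\frac L4)W$. Thus
$$
	B^0\sim\nu,\qquad B^0-m(S)\cx(5+\tfrac L2)W,\qquad
	I(S;B^0)\le4\kappa\alpha^2k.
$$

\emph{Step 3: removing the excess information.}
Given $B^i\sim\nu$, apply Proposition \ref{prop:exchange} with constant $V$,
with $B_0=B^i$, and with $B_1\sim\mu$ independent of $S$. Set
$B^{i+1}=B_0'$. Then $B^{i+1}\sim\nu$ and
$$
	B^{i+1}-B^i=B_1-B_1'\cx2W,\qquad
	I(S;B^{i+1})\le\tfrac12\{I(S;B^i)+k\}.
$$
After $r=\lceil\log_2(4\kappa\alpha^2)\rceil$ steps we have
$I(S;B^r)\le2k$, and therefore
$$
	D(B^r|S)\le3k=6\Lambda^*(x),\qquad
	B^r-m(S)\cx(\tfrac L2+5+2r)W.
$$

\emph{Step 4: averaging.}
Let $\lambda_s=\PP[S=s]$, and let $R_s$ have the conditional law of $B^r$
given $S=s$. Couple the family $R=(R_s)$ as in \eqref{eq:mccann},
independently of $S$, and set $A=\sum_s\lambda_sR_s$. Then
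$D(A)\le D(B^r|S)\le6\Lambda^*(x)$. As $(S,R_S)\sim(S,B^r)$, we also have
$$
	A-x=\E[R_S-m(S)|R]\cx(\tfrac L2+5+2r)W.
$$
This proves \eqref{eq:improve}.
\end{proof}

We will apply the proposition in the following form.

\begin{cor}
\label{cor:code}
There is $0<L\le C\log\alpha$ such that, from any bounded random vector
$\xi$, one can generate a pair $(O,B)$ with $B\sim\mu$ independent of $\xi$
and
$$
	I(\xi;O)\le\tfrac15\E\Lambda^*(\xi),\qquad
	O-\xi=L\,\E[B|\xi,O].
$$
\end{cor}

\begin{proof}
By \eqref{eq:mccann}, we can couple $A_x$ with $W$ so that $O_x=A_x+29W$
satisfies $D(O_x/30)\le\frac15\Lambda^*(x)$. By \eqref{eq:sum},
$O_x-x\cx LW$ with $L=C\log\alpha+29$. Strassen's theorem provides
$B_x\sim\mu$ with $O_x-x=L\,\E[B_x|O_x]$. These are Borel conditions on $x$
and the law of $(O_x,B_x)$. By the Jankov--von Neumann selection theorem,
this law can be chosen to be a universally measurable function of $x$. Take
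$(O,B)=(O_\xi,B_\xi)$, and note that $I(\xi;O)\le D(O/30|\xi)$.
\end{proof}

\section{Proof of Theorem \ref{thm:free}}
\label{sec:chain}

We allow an additive error in the hypothesis, which will be needed for the
tail bound. If $\Lambda_X\le\Lambda+p$, then $\Lambda^*\le\Lambda_X^*+p$, so
the Gibbs principle gives
\begin{equation}
\label{eq:dom}
	\E\Lambda^*(\E[X|U])\le I(X;U)+p\quad\text{for every }U.
\end{equation}

\begin{prop}
\label{prop:chain}
Let $X$ be finitely valued with $\Lambda_X\le\Lambda+p$ for some $p>0$, and
let $Z$ be a function of $X$. There exists $U$ with $I(X;U)\le2p$ and
$$
	\E\ip Z{X-\E[X|U]}\le C(\log\alpha)^2\F(W,Z).
$$
\end{prop}

\begin{proof}
Take $S=X$ and $a_j=2^jp$, and choose $J\ge1$ so that $a_J$ exceeds the
Shannon entropy of $S$. We construct two sequences of observations of $S$.

\smallskip
\emph{Step 1: from coarse to fine scales.}
Let $V_0$ be constant, and obtain $V_{j+1}$ from $V_j$ by Lemma
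\ref{lem:contract} with $a=a_j$, for $j<J$. By induction,
$I(S;V_j)\le a_j$. Put $\tau_j=F(a_j|V_j)$. Lemma \ref{lem:incr}(ii) with
$a=a_{j+1}$ and $b=a_j/\alpha$ yields
$$
	\tau_{j+1}\le\tfrac12\tau_j+3\{F(a_{j+1})-F(a_{j+1}/(6\alpha))\}.
$$
The terms in braces sum to at most $\lceil\log_2(6\alpha)\rceil F(\infty)$,
and $\tau_0\le F(\infty)$. Hence
\begin{equation}
\label{eq:tau}
	\textstyle\sum_{j=0}^J\tau_j\le C(\log\alpha)\F(W,Z).
\end{equation}

\emph{Step 2: from fine to coarse scales.}
We define $U_J,\ldots,U_0$ so that $V_j$ is a function of $U_j$ and
$I(S;U_j)\le2a_j$, and write $X_j=\E[X|U_j]$. Start with $U_J=(S,V_J)$, so
that $X_J=X$. Given $U_{j+1}$, generate $(O_j,B_j)$ from $\xi=X_{j+1}$ by
Corollary \ref{cor:code}, and set $U_j=(V_j,O_j)$. By \eqref{eq:dom},
$\E\Lambda^*(X_{j+1})\le4a_j+p\le5a_j$. Thus
\begin{equation}
\label{eq:budget}
	I(S;O_j|V_j)\le I(S,V_j;O_j)\le I(X_{j+1};O_j)\le a_j,
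\end{equation}
and $I(S;U_j)\le2a_j$ follows from the chain rule.

\smallskip
\emph{Step 3: the increments.}
Let $\mathcal G$ be the $\sigma$-field of all variables constructed before
$(O_j,B_j)$. Then $B_j$ is independent of $\mathcal G$, and
$$
	O_j-X_{j+1}=L\,\E[B_j|\mathcal G,O_j].
$$
Pairing this identity with $Z$ gives $\E\ip Z{O_j-X_{j+1}}=0$. On the other
hand, $\E[X|U_{j+1},O_j]=X_{j+1}$ implies $\E[X_{j+1}|U_j]=X_j$, so
conditioning the same identity on $U_j$ gives $O_j-X_j=L\,\E[B_j|U_j]$.

Obtain $B_j'$ by resampling $B_j$ given $U_j$. Then $B_j'\sim\mu$ is
independent of $V_j$, and $I(S;B_j'|V_j)\le a_j$ by \eqref{eq:budget}.
Therefore
$$
	\E\ip Z{X_{j+1}-X_j}=\E\ip Z{O_j-X_j}=L\,\E\ip Z{B_j'}\le L\tau_j.
$$
Sum over $0\le j<J$, apply \eqref{eq:tau}, and take $U=U_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
Let $W=Y^{(\alpha)}$. If $X$ is sub-$Y$ and finitely valued, Proposition
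\ref{prop:chain} applies for every $p>0$. As $X$ is centered, Pinsker's
inequality gives $\E|\E[X|U]|\le2\sqrt p\,\max|X|$. Let $p\to0$ and apply
Lemma \ref{lem:reduce}.
\end{proof}

\section{Proof of Theorems \ref{thm:tail} and \ref{thm:main}(a),(b)}
\label{sec:tail}

We first remove the regularization at the level of expected seminorms.

\begin{lem}
\label{lem:alpha}
For every seminorm, there is an integer $\alpha\ge5$ with
$\E\|Y^{(\alpha)}\|\le2\E\|Y\|$ and $\log\alpha\le C\ell_n$. In case
{\rm(b)} of Theorem \ref{thm:main}, one can instead take $\alpha$ bounded in
terms of $\beta$ alone.
\end{lem}

\begin{proof}
We may assume that the seminorm is nonzero and that $Y$ has identity
covariance. Theorem \ref{thm:gauge} extends to seminorms by approximation.
Applying it to $\sqrt m\,\bar Y_m$ and to $Y$ gives
$\E\|\bar Y_m\|\le Km^{-1/2}\E\|Y\|$ with $K=C\log(n+1)\ge1$. For
$\alpha=\lceil16K^2\rceil$ and $j\ge1$, it follows that
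$2^j\E\|\bar Y_{\alpha^j}\|\le2^{-j}\E\|Y\|$. This proves the first claim.

In case (b), increase $\beta$ to an integer that is at least $5$. By duality
$\beta\Lambda_Y(2v/\beta)\le\Lambda_Y(v)$, and iteration shows that
$2^i\bar Y_{\beta^i}$ is sub-$Y$ for all $i$. Let $c_*\ge1$ be the supremum
of $\E\|X\|/\E\|Y\|$ over sub-$Y$ vectors $X$. It is finite, as
$\mathrm{Cov}(X)\le I_n$. Choose $r=\lceil\log_2c_*\rceil+2$ and
$\alpha=\beta^r$. Then
$$
	\textstyle
	\E\|Y^{(\alpha)}\|\le\big(1+c_*\sum_{j\ge1}2^{j-rj}\big)\E\|Y\|
	\le2\E\|Y\|.
$$
Theorem \ref{thm:free} now gives
$c_*\le C(\log_2c_*+3)^2(\log\beta)^2$. This bounds $c_*$, and hence
$\alpha$, in terms of $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
By rescaling the seminorm, take $t=1$. Let $W=Y^{(\alpha)}$ with $\alpha$ as
in Lemma \ref{lem:alpha}. The claim is trivial if
$\PP[\|Y\|>1]\ge\frac13$. It therefore suffices to show that for every
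$p\ge\log3$,
$$
	\PP[\|Y\|>1]\le e^{-p}\quad\Longrightarrow\quad
	\PP[\|X\|>C(\log\alpha)^2]\le e^{-p}.
$$
Assume the left-hand side. Borell's lemma \cite{Bor74} gives, for $s\ge1$,
$$
	\PP[\|Y\|>s]\le
	\bigg(\frac{e^{-p}}{1-e^{-p}}\bigg)^{(s+1)/2}\le e^{-ps/4}.
$$
Thus $\E\|Y\|\le C$ and $\E e^{p\|Y\|/8}\le e^{p/8}+e^{-p/8}\le e^p$. In
particular, $\Lambda_Y(pv/8)\le p$ whenever
$\ip v{\cdot\,}\le\|\cdot\|$, which implies
\begin{equation}
\label{eq:normcramer}
	\|x\|\le8+8\Lambda_Y^*(x)/p\quad\text{for all }x.
\end{equation}

Suppose that $\PP[\|X\|>u]\ge e^{-p}$. Let $\tilde X$ have the law of $X$
conditioned on this event, and let $X'$ be a conditional expectation of
$\tilde X$ on a finite $\sigma$-field. Then
$\Lambda_{X'}\le\Lambda_Y+p\le\Lambda_W+p$. Apply Proposition
\ref{prop:chain} to $X'$, with $Z$ a subgradient of $\|\cdot\|$ at $X'$.
Since $\ip Z{X'}=\|X'\|$ and $\ip Z{\cdot\,}\le\|\cdot\|$, we obtain
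$$
	\E\|X'\|\le C(\log\alpha)^2\E\|W\|+\E\|\E[X'|U]\|,\qquad
	I(X';U)\le2p.
$$
Here $\E\|W\|\le2\E\|Y\|\le C$. The argument for \eqref{eq:dom}, applied to
$\Lambda_Y$, gives $\E\Lambda_Y^*(\E[X'|U])\le3p$. So the last term is at
most $32$ by \eqref{eq:normcramer}. Refining the $\sigma$-field, we conclude
that $u\le\E\|\tilde X\|\le C(\log\alpha)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a),(b)]
As $X$ and $Y$ are centered, we may subtract an affine function and assume
$f\ge f(0)=0$. Let $g(x)=f(x)+f(-x)$. For each $s>0$, the set $\{g\le s\}$
is the unit ball of a seminorm. Theorem \ref{thm:tail} thus gives
$\PP[g(X/c)>s]\le3\PP[g(Y)>s]$. Integrating over $s$,
$$
	\E f(X/c)\le\E g(X/c)\le3\E g(Y)=6\E f(Y)\le\E f(6Y).
$$
As $f$ was arbitrary, $X\cx6cY$.
\end{proof}

We record a byproduct. For $p\ge2$, the set $\{\Lambda_Y^*\le p\}$ is
equivalent up to universal constants to the $L_p$-centroid body of $Y$
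\cite{LW08}. The next statement is therefore the generalized dual Sudakov
conjecture of Mendelson, Milman, and Paouris \cite{MMP19}, up to the factor
$\ell_n$.

\begin{cor}
For every symmetric log-concave $Y$ in $\R^n$, every norm, and every $p>0$,
the set $\{\Lambda_Y^*\le p\}$ can be covered by at most $4e^p$ balls of
radius $C\ell_n\E\|Y\|$.
\end{cor}

\begin{proof}
Let $W=Y^{(\alpha)}$ be as in the first part of Lemma \ref{lem:alpha}, let
$L$ be as in Corollary \ref{cor:code}, and put
$r=L\E\|W\|\le C\ell_n\E\|Y\|$. Let $\xi$ be uniform on $N$ points of the
set whose mutual distances exceed $4r$. As $\Lambda_W^*\le\Lambda_Y^*$,
Corollary \ref{cor:code} gives $O$ with $I(\xi;O)\le p/5$ and
$\E\|O-\xi\|\le r$. The point nearest to $O$ equals $\xi$ with probability
at least $\frac12$, so Fano's inequality yields
$\frac12\log N-\log2\le p/5$. A maximal separated set provides the covering.
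\end{proof}

\section{Proof of Theorem \ref{thm:main}(c)}
\label{sec:gauss}

In the Gaussian case, all scales can be treated at once by running a Markov
chain on the values of $X$. Its generator is built from the Hessian of the
dual functional of an entropic transport problem. That such Hessians are
graph Laplacians is familiar from semi-discrete optimal transport
\cite{KMT19}.

By a linear change of variables, let $Y=G\sim N(0,I_n)$. Let $X$ be sub-$G$
and take values $x_1,\ldots,x_N$ with positive probabilities
$\rho_1,\ldots,\rho_N$, and let $Z=z_i$ when $X=x_i$. By Lemma
\ref{lem:reduce}, we must show that $\E\ip ZX\le\sqrt3\,\F(G,Z)$.

\subsection{The Markov chain}

For $a\in\R^N$ and $y\in\R^n$, define
$$
	\pi_j(a,y)=\frac{e^{\ip{z_j}y+a_j}}{\sum_ke^{\ip{z_k}y+a_k}},\qquad
	\psi(a)=\E\log\sum_ke^{\ip{z_k}G+a_k}.
$$
Then $\partial_j\psi(a)=\E\pi_j(a,G)$. The Hessian of $\psi$ is positive
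definite modulo constant vectors, and $\psi(a)\ge\max_ja_j$. It follows that
for every probability vector $q$ with positive entries,
$$
	\psi^*(q)=\sup_a\{q\cdot a-\psi(a)\}\le0,
$$
and that the supremum is attained at a point $a(q)$, unique modulo
constants. This point satisfies $\nabla\psi(a(q))=q$, and is the gradient of
the smooth function $\psi^*$ along the open simplex.

Put $a^*=a(\rho)$ and $\pi_j=\pi_j(a^*,G)$, so that $\E\pi_j=\rho_j$. Define
$$
	(\mathcal Lu)_i=\frac1{\rho_i}\sum_j\E[\pi_i\pi_j](u_j-u_i),\qquad
	m_i=\frac{\E[\pi_iG]}{\rho_i}.
$$
Then $P_t=e^{t\mathcal L}$ is an irreducible Markov semigroup that is
reversible for $\rho$. Differentiation and Gaussian integration by parts
give, respectively,
\begin{equation}
\label{eq:ibp}
	(\nabla^2\psi(a^*)u)_i=-\rho_i(\mathcal Lu)_i,\qquad
	m=-\mathcal Lz.
\end{equation}
Write $\ip\cdot\cdot_\rho$ and $|\cdot|_\rho$ for the inner product and norm
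of $L^2(\rho;\R^n)$, and let
$$
	\textstyle
	M=\ip z{-\mathcal Lz}_\rho=\ip zm_\rho=\E\sum_j\pi_j\ip{z_j}G.
$$
Selecting the index $j$ with probability $\pi_j$ couples $X$ with $G$, so
$0\le M\le\F(G,Z)$. Moreover,
\begin{equation}
\label{eq:total}
	\textstyle
	-\psi^*(\rho)=\psi(a^*)-\rho\cdot a^*=
	M-\E\sum_j\pi_j\log\pi_j\le M+\log N.
\end{equation}

\begin{lem}
\label{lem:prekopa}
Every probability vector $q$ with positive entries satisfies
$$
	\textstyle
	-q\cdot\mathcal L(a(q)-a^*)\ge
	\frac12|\sum_jq_jx_j|^2+\frac12|\sum_jq_jm_j|^2.
$$
\end{lem}

\begin{proof}
The function $\pi_j(a,y)e^{-|y-v|^2/2}$ is log-concave in $(a,v,y)$. By
Pr\'ekopa's theorem \cite{Pre73} that marginals preserve log-concavity,
$$
	h_j(a,v)=\log\E\big[\pi_j(a,G)e^{\ip vG-|v|^2/2}\big]
$$
is concave in $(a,v)$. It therefore lies below its tangent plane at
$(a^*,0)$. By \eqref{eq:ibp}, this reads
$$
	h_j(a,v)\le\log\rho_j-(\mathcal L(a-a^*))_j+\ip{m_j}v.
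$$
For $a=a(q)$ we have $\E\pi_j(a,G)=q_j$, so Jensen's inequality gives
$$
	h_j(a,v)\ge\log q_j+q_j^{-1}\E[\pi_j(a,G)\ip vG]-\tfrac12|v|^2.
$$
Multiply both inequalities by $q_j$ and sum over $j$. As
$\sum_j\pi_j(a,G)=1$, we get
$$
	\textstyle
	-q\cdot\mathcal L(a-a^*)\ge\sum_jq_j\log\frac{q_j}{\rho_j}
	-\ip{\sum_jq_jm_j}v-\frac12|v|^2.
$$
Now choose $v=-\sum_jq_jm_j$. By the Gibbs principle, the entropy term is at
least $\Lambda_X^*(\sum_jq_jx_j)\ge\frac12|\sum_jq_jx_j|^2$, as $X$ is
sub-$G$.
\end{proof}

\subsection{Conclusion of the proof}

For $t>0$, let $q_t^i=P_t(i,\cdot)$ and
$\Phi(t)=\sum_i\rho_i\psi^*(q_t^i)$. Since $\sum_i\rho_iq_t^i=\rho$ and
$\rho\cdot\mathcal La^*=0$, Lemma \ref{lem:prekopa} yields
$$
	-\Phi'(t)=-\sum_i\rho_i\,q_t^i\cdot\mathcal L(a(q_t^i)-a^*)\ge
	\tfrac12|P_tx|_\rho^2+\tfrac12|P_tm|_\rho^2.
$$
We have $\Phi\le0$, and $\Phi(t)\to\psi^*(\rho)$ as $t\to\infty$. By
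\eqref{eq:total}, the integral of the left-hand side over $(0,\infty)$ is
thus at most $M+\log N$. On the other hand, \eqref{eq:ibp} implies
$2\int_0^\infty P_{2t}m\,dt=z-\E Z$. Since $m$ and $x$ have mean zero under
$\rho$, reversibility gives
$$
	\int_0^\infty|P_tm|_\rho^2\,dt=\frac M2,\qquad
	\E\ip ZX=2\int_0^\infty\ip{P_tx}{P_tm}_\rho\,dt.
$$
It follows that $\int_0^\infty|P_tx|_\rho^2\,dt\le\frac32M+2\log N$. By the
Cauchy--Schwarz inequality,
$$
	\E\ip ZX\le\sqrt{M(3M+4\log N)}\le
	\sqrt{3\F(G,Z)^2+4\F(G,Z)\log N}.
$$
Finally, apply this inequality to $\lambda Z$, divide by $\lambda$, and let
$\lambda\to\infty$. We obtain $\E\ip ZX\le\sqrt3\,\F(G,Z)$, as required.
\qed

\end{document}
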